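\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Two-point regularity for ideal fluids]{An elementary proof of two-point regularity for ideal fluids}
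\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heslin proved that an $L^2$ geodesic in the group of area-preserving Sobolev diffeomorphisms of the flat $2$-torus inherits the regularity of its endpoints. We give a short proof based on conservation of vorticity, the Hodge decomposition and the Sobolev product rule. It applies to every real index $s>2$, in place of $s>6$, and gives the corresponding statement for axisymmetric flows on the flat $3$-torus, with or without swirl.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid filling the flat torus $\T^n$ satisfy the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t u+\nabla_u u=-\nabla p,\\
\dv u=0.
\end{cases}
\end{equation}
By Arnold \cite{a}, the flow $\gamma(t)$ of such a velocity field is a geodesic of the $L^2$ metric on the group of volume-preserving diffeomorphisms. Ebin and Marsden \cite{em} solved the geodesic equation in the Sobolev completions $\D^s_\mu$ of this group, $s>\frac n2+1$, and showed that additional smoothness of the initial position and velocity persists along the geodesic. The two-point version of this property asks for more: \textit{does additional smoothness of the positions $\gamma(0)$ and $\gamma(1)$ alone force additional smoothness of the velocity?}

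For metrics of order at least one, results of this kind were obtained by Constantin and Kolev \cite{ck} on the circle and by Kappeler, Loubet and Topalov \cite{klt} on $\T^2$. Bruveris \cite{bruveris} treated general smooth right-invariant metrics with a smooth exponential map, assuming that the endpoints are not conjugate. For the Euler equations on $\T^2$, with no assumption on conjugate points, the question was answered by Heslin \cite{heslin}; see \cite{dhm} for a recent account of the two-point problem. We give a simpler proof of Heslin's theorem, in the following stronger form.

\begin{theorem}\label{main 2d}
Let $2<s<r$ be real numbers, and let $\gamma(t)$ be an $L^2$ geodesic in $\D^s_\mu(\T^2)$ with $\gamma(0)=e$ and $\dot\gamma(0)=u_0$. If $\gamma(1)\in\D^r_\mu$, then $u_0\in T_e\D^r_\mu$ and $\gamma(t)\in\D^r_\mu$ for all $t$.
\end{theorem}

\begin{theorem}\label{main 3d}
Let $\frac52<s<r$ be real numbers, and let $\gamma(t)$ be an $L^2$ geodesic in the group $\A^s_\mu(\T^3)$ of diffeomorphisms axisymmetric with respect to a coordinate field $\partial_i$, with $\gamma(0)=e$ and $\dot\gamma(0)=u_0$. If $\gamma(1)\in\A^r_\mu$, then $u_0\in T_e\A^r_\mu$ and $\gamma(t)\in\A^r_\mu$ for all $t$. If $u_0$ is swirl-free, so is the whole flow.
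\end{theorem}

Theorems 1.1 and 1.2 of \cite{heslin} are the case $r=s+1$ of these statements, with $s>6$ in the first, and with $s>\frac{13}2$ and zero swirl in the second. The other metrics and the Fr\'echet exponential maps studied in \cite{heslin} are not considered here.

The proof in \cite{heslin} expresses $\Delta\gamma(1)$ through a time integral of nonlocal operators conjugated by the flow. It proves that this integral is coercive, and then establishes elliptic regularity for it by commutator estimates and induction on the Sobolev index. We work in $L^2$ instead. Write $\gamma(t,x)=x+\xi(t,x)$, and let $M$ be a bounded truncation of $\abs{\nabla}^{s+1}$. For $s>3$ we show that
\begin{equation}\label{intro inequality}
\frac{d}{dt}\ip{Mu_0,\,D\gamma^{-1}M\xi}_{L^2}\ \geq\ c\norm{Mu_0}_{L^2}^2-C,
\end{equation}
where $c,C>0$ do not depend on the truncation. Integration over $[0,1]$ then bounds $u_0$ in $H^{s+1}$ in terms of $\xi(1)$. Other values of $s$ and $r$ are reached by repeating the argument with a smaller gain.

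The idea of a monotone pairing between the initial data and the high frequencies of the flow map is due to Shnirelman \cite{shnirelman}. Said \cite{said} gave it a quantitative form; see also \cite{as} for related work on small-scale creation. The constructions in \cite{shnirelman,said} use paradifferential calculus, and \eqref{intro inequality} is an elementary counterpart of them. The field $Z$ in \eqref{YZ} is a version of Alinhac's good unknown \cite{alinhac}, and the integrating factor $D\gamma^{-1}$ is also used in \cite{heslin}. The simplification comes from applying $M$ to the matrix identity $D\dot\gamma=(Du\circ\gamma)D\gamma$, in which the Euler equations prescribe the trace and the skew part of $Du\circ\gamma$. Only ordinary products then occur. We need no composition estimates, no pseudodifferential or paradifferential calculus, and no properties of the exponential map, such as its Fredholm property \cite{emp}.

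Section \ref{background} fixes notation and recalls the classical facts we use. Section \ref{main} begins with a Leibniz rule for $M$. Theorem \ref{main 2d} is proved in Section \ref{section 2d}, and Theorem \ref{main 3d} is deduced from it in Section \ref{section 3d}.

\section{Sobolev Spaces and Geodesics on Diffeomorphism Groups}\label{background}

\subsection{Sobolev Spaces}
Let $\T^n=\R^n/2\pi\Z^n$, with normalised measure. Put $\ip{k}=(1+\abs{k}^2)^{1/2}$ and $\norm{f}_{H^a}^2=\sum_k\ip{k}^{2a}\abs{\hat f(k)}^2$. We recall the classical product rule, cf.\ \cite[Theorem 8.3.1]{hormander}, together with its proof.

\begin{lemma}\label{product}
If $a+b\geq0$, $c\leq\min(a,b)$ and $a+b-c>1$, then $\norm{fg}_{H^c}\lesssim\norm{f}_{H^a}\norm{g}_{H^b}$ on $\T^2$.
\end{lemma}

\begin{proof}
By duality it suffices to bound $\sum_{k+l+j=0}\ip{k}^{-a}\ip{l}^{-b}\ip{j}^{c}\alpha_k\beta_l\chi_j$ for nonnegative unit vectors $\alpha,\beta,\chi\in\ell^2(\Z^2)$. The two largest of $\ip{k},\ip{l},\ip{j}$ are comparable, and any two of $a,b,-c$ have nonnegative sum. So the weight is $\lesssim\ip{k}^{-\theta}+\ip{l}^{-\theta}+\ip{j}^{-\theta}$, where $\theta=a+b-c>1$. Since $\ip{\cdot}^{-\theta}\in\ell^2(\Z^2)$, each of the three resulting sums is bounded by two applications of the Cauchy--Schwarz inequality.
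\end{proof}

Let $P$ be the $L^2$-orthogonal projection onto divergence-free fields on $\T^2$, let $Q=\mathrm{Id}-P$, and write $\rot X=\partial_1X^2-\partial_2X^1$. Splitting $\hat X(k)$ into its components parallel and perpendicular to $k$ gives
\begin{equation}\label{hodge}
\norm{QX}_{L^2}\lesssim\norm{\dv X}_{H^{-1}},\qquad
\norm{PX}_{L^2}\lesssim\norm{\rot X}_{H^{-1}}+\norm{X}_{H^{-1}},
\end{equation}
where the last term accounts for $k=0$.

\subsection{Volume-Preserving Diffeomorphisms}\label{geodesics}
For $s>\frac n2+1$, the group $\D^s_\mu(\T^n)$ consists of the $C^1$ diffeomorphisms of class $H^s$ with Jacobian one. Its tangent space at the identity $e$ consists of the divergence-free $H^s$ fields. An $L^2$ geodesic is a smooth curve $\gamma(t)$ in $\D^s_\mu$ whose Eulerian velocity $u=\dot\gamma\circ\gamma^{-1}$ solves \eqref{euler}, cf.\ \cite{em}. When $\gamma(0)=e$ we write $\gamma(t,x)=x+\xi(t,x)$, where $\xi$ is a smooth curve in $H^s(\T^n,\R^n)$ with $\xi(0)=0$ and $\dot\xi(0)=u_0$.

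Now let $n=2$, and set
\[
F=D\gamma=(\partial_j\gamma^i)_{ij},\qquad B=Du\circ\gamma,\qquad \sk A=A_{21}-A_{12}\quad\text{for a matrix }A.
\]
The chain rule, incompressibility and the conservation of vorticity $(\rot u)\circ\gamma=\rot u_0$ (see \cite{mb}) give
\begin{equation}\label{structure}
\dot F=BF,\qquad \tr B=0,\qquad \sk B=\rot u_0.
\end{equation}
Since $\det F=1$, we have
\[
F^{-1}=\begin{pmatrix}\partial_2\gamma^2&-\partial_2\gamma^1\\-\partial_1\gamma^2&\partial_1\gamma^1\end{pmatrix}.
\]
Consequently, every vector field $X\in H^{s-1}$ satisfies
\begin{equation}\label{piola}
\dv(F^{-1}X)=\tr(DX\,F^{-1}),\qquad \rot(F^\top X)=\sk(DX\,F^{-1}).
\end{equation}
Indeed, the second derivatives of $\gamma$ cancel. With $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, both sides of the first identity equal $\{X^1,\gamma^2\}-\{X^2,\gamma^1\}$, and both sides of the second equal $\{X^1,\gamma^1\}+\{X^2,\gamma^2\}$.

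\subsection{Axisymmetric Diffeomorphisms}
The subgroup $\A^s_\mu(\T^3)\subset\D^s_\mu(\T^3)$ consists of the maps which commute with translations along a fixed coordinate field $\partial_i$. Its $L^2$ geodesics are the flows of the solutions of \eqref{euler} that do not depend on $x_i$, cf.\ \cite{lmp}. The component $u^i$ of such a solution is called its swirl.

\section{Main Results}\label{main}

Fix $s>2$ and a number $\eps$ with
\begin{equation}\label{epsilon}
0<\eps\leq1,\qquad \eps<s-2.
\end{equation}
For $s>3$, and so in the setting of \cite{heslin}, one may take $\eps=1$. By Lemma \ref{product}, multiplication on $\T^2$ is bounded as a map
\begin{equation}\label{products}
H^{s-1}\times H^{s-1}\to H^{s-1},\qquad H^{s-1}\times H^{-1}\to H^{-1},\qquad H^{s-2}\times H^{-\eps}\to H^{-1}.
\end{equation}
Put $\sigma=s+\eps$. For $N\geq1$, let $M$ be the Fourier multiplier with symbol
\[
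m(k)=\min(\abs{k},N)^{\sigma},
\]
acting entrywise on vectors and matrices. It annihilates constants and commutes with derivatives. It is bounded on each Sobolev space, and it is bounded from $H^s$ to $H^{-\eps}$ uniformly in $N$. \emph{All constants below are independent of $N$.}

Our first lemma is a simple Leibniz rule of Kenig--Ponce--Vega type, cf.\ \cite{kpv}.

\begin{lemma}\label{leibniz}
The remainder $R(f,g)=M(fg)-(Mf)g-f(Mg)$ satisfies
\[
\norm{R(f,g)}_{H^{-1}}\lesssim\norm{f}_{H^{s-1}}\norm{g}_{H^{s-1}}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $f$ and $g$ are trigonometric polynomials. If $\abs{l}\leq\abs{k}$, then $\abs{m(k+l)-m(k)}\leq\sigma(2\abs{k})^{\sigma-1}\abs{l}$ and $m(l)\leq\abs{k}^{\sigma-1}\abs{l}$. By symmetry, for all $k$ and $l$,
\[
\abs{m(k+l)-m(k)-m(l)}\lesssim\abs{k}^{\sigma-1}\abs{l}+\abs{k}\,\abs{l}^{\sigma-1}.
\]
Let $f_*$ and $g_*$ have Fourier coefficients $\abs{\hat f}$ and $\abs{\hat g}$. Up to a constant, the Fourier coefficients of $R(f,g)$ are then dominated by those of
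\[
\big(\abs{\nabla}^{\sigma-1}f_*\big)\big(\abs{\nabla}g_*\big)+\big(\abs{\nabla}f_*\big)\big(\abs{\nabla}^{\sigma-1}g_*\big).
\]
Since $\abs{\nabla}^{\sigma-1}$ maps $H^{s-1}$ to $H^{-\eps}$ and $\abs{\nabla}$ maps $H^{s-1}$ to $H^{s-2}$, the last product in \eqref{products} gives the claim.
\end{proof}

\subsection{Volume-Preserving Diffeomorphisms of the Flat 2-Torus $\T^2$}\label{section 2d}
Theorem \ref{main 2d} will follow from the next statement.

\begin{proposition}\label{gain}
Let $\gamma=x+\xi$ be a geodesic on $\T^2$ as in Section \ref{geodesics}, of some Sobolev class greater than $2$, defined on a compact interval $I\supset[0,1]$. Suppose that $\xi$ and $\dot\xi$ are bounded in $H^s$ on $I$, and that $\xi(1)\in H^{s+\eps}$ with $\eps$ as in \eqref{epsilon}. Then $\xi$ and $\dot\xi$ are bounded in $H^{s+\eps}$ on $I$.
\end{proposition}

\begin{proof}
There are three steps: we compute a divergence and a curl, derive \eqref{intro inequality}, and integrate it. We write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the $L^2$ norm and inner product. Constants may depend on $\gamma$, but not on $N$ or on $t\in I$.

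By \eqref{products}, the matrices $F$, $F^{-1}$ and $B=\dot FF^{-1}$ are bounded in $H^{s-1}$. They therefore act boundedly on $L^2$ and on $H^{-1}$. Define
\begin{equation}\label{YZ}
v=Mu_0,\qquad Y=M\xi,\qquad Z=\dot Y-BY.
\end{equation}
For each $N$ we have $Y\in H^s$ and $Z\in H^{s-1}$, and $Y$ is as smooth in time as $\xi$. Uniformly in $N$, the fields $v$, $Y$, $\dot Y$ are bounded in $H^{-\eps}$, and hence $F^\top Z-v$ is bounded in $H^{-1}$. From $\dot F=BF$ we get
\begin{equation}\label{duhamel}
\partial_t(F^{-1}Y)=F^{-1}Z,\qquad Y(0)=0.
\end{equation}

\smallskip
\noindent\textit{Step 1.} Apply $M$ to $\dot F=BF$. Since $MF=DY$, the result is $D\dot Y=(MB)F+B\,DY+R(B,F)$, where $R(B,F)_{ij}=\sum_lR(B_{il},F_{lj})$. Subtracting $D(BY)$ cancels the term $B\,DY$ and leaves
\[
DZ=(MB)F+E,\qquad E_{ij}=\sum_l\big(R(B_{il},F_{lj})-(\partial_jB_{il})Y^l\big).
\]
By Lemma \ref{leibniz} and the last product in \eqref{products}, $E$ is bounded in $H^{-1}$, and so is $EF^{-1}$. Now $DZ\,F^{-1}=MB+EF^{-1}$, while $\tr MB=0$ and $\sk MB=\rot v$ by \eqref{structure}. Thus \eqref{piola} gives
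\[
\dv(F^{-1}Z)=\tr(EF^{-1}),\qquad \rot(F^\top Z-v)=\sk(EF^{-1}).
\]
Since $Pv=v$, we conclude from \eqref{hodge} that
\begin{equation}\label{divcurl}
\norm{Q(F^{-1}Z)}+\norm{P(F^\top Z)-v}\leq C.
\end{equation}

\smallskip
\noindent\textit{Step 2.} Split $F^\top Z$ into $v$, $P(F^\top Z)-v$ and $Q(F^\top Z)$, and use \eqref{divcurl}:
\begin{equation}\label{energy}
\begin{split}
\norm{Z}^2=\ip{F^\top Z,F^{-1}Z}
&=\ip{v,F^{-1}Z}+\ip{P(F^\top Z)-v,\,F^{-1}Z}+\ip{F^\top Z,\,Q(F^{-1}Z)}\\
&\leq\ip{v,F^{-1}Z}+C\norm{Z}.
\end{split}
\end{equation}
Hence $\frac12\norm{Z}^2\leq\ip{v,F^{-1}Z}+C$. The bound \eqref{divcurl} also shows that $\norm{v}\leq C(1+\norm{Z})$. In view of \eqref{duhamel}, there is therefore a constant $c>0$ such that
\begin{equation}\label{lyapunov}
c\norm{v}^2\leq\frac{d}{dt}\ip{v,F^{-1}Y}+C.
\end{equation}

\smallskip
\noindent\textit{Step 3.} Integrate \eqref{lyapunov} over $[0,1]$. Since $Y(0)=0$ and $\norm{Y(1)}\leq\norm{\xi(1)}_{H^\sigma}$, we obtain
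\[
c\norm{v}^2\leq C\norm{v}\,\norm{\xi(1)}_{H^\sigma}+C.
\]
So $\norm{v}$ is bounded independently of $N$. By \eqref{energy}, $\norm{Z}\leq C(1+\norm{v})$ is bounded on $I$. Hence $Y$ is bounded in $L^2$ by \eqref{duhamel}, and so is $\dot Y=Z+BY$. That is,
\[
\sum_{k\in\Z^2}\min(\abs{k},N)^{2\sigma}\Big(\abs{\hat\xi(t,k)}^2+\abs{\partial_t\hat\xi(t,k)}^2\Big)\leq C\qquad\text{for all }t\in I\text{ and }N\geq1.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2d}]
Let $I\supset[0,1]$ be any compact interval on which $\gamma$ is defined. Then $\xi$ and $\dot\xi$ are bounded in $H^s$ on $I$, and $\xi(1)\in H^r$ by hypothesis. Choose an integer $q\geq1$ such that $\eps=(r-s)/q$ satisfies \eqref{epsilon}. (If $s>3$ and $r=s+1$, take $q=1$.) Apply Proposition \ref{gain} at the indices $s,s+\eps,\dots,r-\eps$ in turn. It follows that $\xi$ and $\dot\xi$ are bounded in $H^r$ on $I$. In particular $u_0=\dot\xi(0)\in T_e\D^r_\mu$, and $\gamma(t)\in\D^r_\mu$ for all $t\in I$.
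\end{proof}

After rescaling time, we can apply the theorem for every $r$ to an isochronal flow. This extends the corresponding corollary in \cite{heslin} from $s>6$ to $s>2$.

\begin{corollary}
Let $s>2$. An $L^2$ geodesic in $\D^s_\mu(\T^2)$ with $\gamma(0)=\gamma(T)=e$ for some $T>0$ has $C^\infty$ initial velocity and consists of $C^\infty$ diffeomorphisms.
\end{corollary}

\subsection{Axisymmetric Diffeomorphisms of the Flat 3-Torus $\T^3$}\label{section 3d}
Here the flow splits into a planar motion and a motion of constant speed along the axis.

\begin{proof}[Proof of Theorem \ref{main 3d}]
Relabel the coordinates so that $i=3$. Since $u$ does not depend on $x_3$, neither does $\partial_3p$, by \eqref{euler}. As $p$ is periodic, this forces $\partial_3p=0$. Hence $(u^1,u^2)$ solves the Euler equations on $\T^2$, and $\ddot\gamma^3=-\partial_3p\circ\gamma=0$. Therefore
\[
\gamma(t,x)=\big(\bar\gamma(t,x_1,x_2),\ x_3+t\,u_0^3(x_1,x_2)\big),
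\]
where $\bar\gamma$ is the $L^2$ geodesic in $\D^s_\mu(\T^2)$ with initial velocity $(u_0^1,u_0^2)$. If $\gamma(1)$ is of class $H^r$, then $u_0^3\in H^r$ and $\bar\gamma(1)\in\D^r_\mu(\T^2)$. Theorem \ref{main 2d}, applied to $\bar\gamma$, now shows that $u_0$ and every $\gamma(t)$ are of class $H^r$. Finally, $u^3\circ\gamma=u_0^3$, so the swirl vanishes at all times if it vanishes initially.
\end{proof}

\begin{remark}
Theorem \ref{main 3d} says nothing about general three-dimensional flows. For these the vorticity is stretched, $(\operatorname{curl}u)\circ\gamma=F\operatorname{curl}u_0$. The skew part of $MB$ then contains the additional term $DY\operatorname{curl}u_0$, and the estimates of Step 1 do not bound this term in $H^{-1}$.
\end{remark}

\end{document}
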